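\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{discussion}[thm]{Discussion}
\newtheorem{example}[thm]{Example}
\newtheorem*{conjR}{\normalfont\bfseries Conjecture~(R)}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\newcommand{\cM}{\mathcal M}
\newcommand{\restate}[2]{{\def\thethm{\ref{#1}}%
\begin{thm}#2\end{thm}\addtocounter{thm}{-1}}}

\title{Sharp Multiplicity Bounds for Quadratic Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the Herzog-Huneke-Srinivasan bound, now a theorem of
Eisenbud-Schreyer and Boij-S\"oderberg, for quadratic monomial ideals. We
find the optimal form of the Taylor bound for all such ideals, and the
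optimal bound for edge ideals of bipartite graphs, together with the case of
equality. In terms of the height $c$ and the regularity $r$, we find the
optimal bound when $c\le 2r$, and when $r=2$ (for all Koszul algebras). For
$3\le r<c/2$ we improve the known bound by a factor exponential in $r$. In
that range the optimal bound remains a conjecture, which we prove
asymptotically for edge ideals of small dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $R=\Bbbk[V]$ be a standard graded polynomial ring over a field $\Bbbk$,
on a finite set $V$ of variables. Unless we say otherwise, $I\subseteq R$ is
a non-zero ideal generated by monomials of degree $2$. Put $c=\height I$ and
$r=\reg R/I$, and write $e(R/I)$ for the multiplicity. Let $M_l$ and $T_l$ be
the largest shifts in homological degree $l$ of the minimal resolution and of
the Taylor resolution of $R/I$. Thus $T_l$ is the largest degree of a least
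common multiple of $l$ minimal generators. The conjectures of
Herzog-Huneke-Srinivasan~\cite{HS98} and Herzog-Srinivasan~\cite{HS04} state
that
\begin{equation}
\label{eq:HHS}
e(R/I)\le\frac{M_1\cdots M_c}{c!}\qquad\text{and}\qquad
e(R/I)\le\frac{T_1\cdots T_c}{c!}.
\end{equation}
Kummini~\cite{Ku} proved the second inequality for all quadratic monomial
ideals, and the first for edge ideals of bipartite graphs. The first, which
implies the second, was later proved for all homogeneous ideals, by
Eisenbud-Schreyer~\cite{ES} in the Cohen-Macaulay case and by
Boij-S\"oderberg~\cite{BS} in general. Since $M_l\le\min\{2l,l+r\}$, their
theorem gives
\begin{equation}
\label{eq:b}
e(R/I)\le b(c,r):=\prod_{l=1}^c\frac{\min\{2l,l+r\}}{l}
=\frac{(c+1)(c+2)\cdots(c+r)}{1\cdot3\cdots(2r-1)}.
\end{equation}

Our aim is to replace $b$ by the smaller function
\[
t(c,s):=\max\Big\{\prod_{i=1}^s(c_i+1) : c_i\in\mathbb N,\
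c_1+\cdots+c_s\le c\Big\}.
\]
For $s\ge1$ the maximum is attained when the $c_i$ add up to $c$ and differ
by at most one, so $(c/s)^s\le t(c,s)\le(1+c/s)^s$. As $c\to\infty$, the
ratio $b(c,s)/t(c,s)$ tends to $s^s/(1\cdot3\cdots(2s-1))$, which grows like
$(1.359\ldots)^s$. We begin with the optimal form of the Taylor bound.

\def\thmTaylor{Let $I$ be generated by monomials of degree $2$. Then
\[
e(R/I)\le t(c,T_c-c)\le\frac{T_1\cdots T_c}{c!}.
\]
The first inequality is attained for every possible pair $(c,T_c)$. The second
is strict if $1<T_c-c<c$.}
\begin{thm}\label{thm:taylor}\thmTaylor\end{thm}

The polarization of $I$ is the edge ideal of a simple graph without isolated
vertices, which we call the \emph{graph of $I$}. A \emph{matching} is a set of
disjoint edges; it is \emph{induced} if no other edge joins two of its
vertices. Let $\nu$ be the largest size of an induced matching in the graph of
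$I$. Equivalently, $\nu=\max\{l:M_l=2l\}$; see~\cite[Lemma~2.2]{Kat}. The
\emph{half graph} of height $a$ has the edges $x_iy_j$ for $1\le i\le j\le a$.

\def\thmKonig{Suppose that $c$ of the monomial generators of $I$ form a regular
sequence, as is the case if $I$ is the edge ideal of a bipartite graph. Then
\[
e(R/I)\le t(c,\nu)\le\frac{M_1\cdots M_c}{c!},
\]
and the second inequality is strict if $1<\nu<c$. If the graph of $I$ is
bipartite, then $e(R/I)=t(c,\nu)$ if and only if it is a disjoint union of
$\nu$ half graphs whose heights differ by at most one.}
\begin{thm}\label{thm:konig}\thmKonig\end{thm}

We always have $\nu\le r\le T_c-c$, and the two theorems suggest:

\begin{conjR}
If $I$ is generated by monomials of degree $2$, then $e(R/I)\le t(c,r)$.
\end{conjR}

This would be optimal for all $1\le r\le c$ (Example~\ref{ex:sharp}). We have
not proved it in general; the first case that we leave open is $r=3$, $c=7$.
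However, the next two theorems improve~\eqref{eq:b} whenever $1<r<c$, that is,
whenever it is not already sharp.

\def\thmLarge{Let $I$ be generated by monomials of degree $2$. Then
\[
e(R/I)\le(4/3)^r(3/2)^c,
\]
with equality if and only if every component of the graph of $I$ is an edge, a
triangle or a path on four vertices. In particular, Conjecture~\textup{(R)}
holds if $c\le2r$.}
\begin{thm}\label{thm:large}\thmLarge\end{thm}

\def\thmExp{There is an absolute constant $\theta<1$ such that
$e(R/I)\le\theta^r\,b(c,r)$ for every quadratic monomial ideal with $r\ge2$
and $c\ge2r$.}
\begin{thm}\label{thm:exp}\thmExp\end{thm}

The constant given by our proof is very close to $1$. In two further cases we
obtain the conjectured constant. Recall that $R/I$ is Koszul when $I$ is
generated by quadratic monomials; see~\cite{PP}.

\def\thmKoszul{Let $I$ be any ideal generated by quadrics such that $R/I$ is
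Koszul and $\reg R/I\le2$. Then
\[
e(R/I)\le t(c,2)=\lfloor (c+2)^2/4\rfloor.
\]
Equality holds if and only if $R/I$ is Cohen-Macaulay with $h$-vector
$(1,c,\lfloor c^2/4\rfloor)$.}
\begin{thm}\label{thm:koszul}\thmKoszul\end{thm}

\def\thmDim{Let $I$ be the edge ideal of a graph on $n$ vertices. Put
$\delta=(\dim R/I)/n$ and $\xi=(1-\sqrt\delta)^{-2}-1$. Then
\[
e(R/I)\le\left(\frac{(1+1/\xi)^{\xi}}{1-\delta}\right)^{r}t(c,r).
\]
The expression in parentheses tends to $1$ as $\delta\to0$.}
\begin{thm}\label{thm:dim}\thmDim\end{thm}

Theorem~\ref{thm:konig} is at least as strong as~\eqref{eq:HHS} for every ideal
to which it applies. Theorems~\ref{thm:large}--\ref{thm:dim} should be compared
with~\eqref{eq:b}, which is the best that~\eqref{eq:HHS} gives in terms of $c$
and $r$. For an individual ideal with $\nu<r$, the first bound
in~\eqref{eq:HHS} can be smaller than ours.

For Artinian ideals, Conjecture~(R) is Zykov's extension~\cite{Zy} of Tur\'an's
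theorem. For nerves of axis-parallel boxes in $\mathbb R^r$, the bound $t(c,r)$
is part of Eckhoff's upper bound theorem~\cite{Ec}. B\'ar\'any-Kalai~\cite{BK}
ask for an extension of that theorem to flag $r$-Leray complexes, and
Conjecture~(R) is the case of faces of top dimension. Hoang-Trung~\cite{HT}
bound the number of all minimal vertex covers in terms of the height alone, or
the matching number alone. The Cohen-Macaulay case of Theorem~\ref{thm:koszul}
is a known consequence of the Golod-Shafarevich argument; see
Weigel~\cite[Corollary~2.12]{We}, who also asks for a Tur\'an theorem for Koszul
algebras. What is new there is the removal of the Cohen-Macaulay hypothesis.

Section~\ref{sec:prelims} collects reductions and examples.
Theorems~\ref{thm:taylor} and~\ref{thm:konig} are proved in
Sections~\ref{sec:taylor} and~\ref{sec:konig}. Section~\ref{sec:reg} contains
the proofs of Theorems~\ref{thm:large} and~\ref{thm:koszul}. In
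Section~\ref{sec:count} we count independent sets of all sizes, and deduce
Theorems~\ref{thm:dim} and~\ref{thm:exp}.

\section{Preliminary Remarks}
\label{sec:prelims}

\begin{discussion}
\label{disc:graphs}
Polarization preserves the height, the multiplicity, the graded Betti numbers
and the $T_l$, and it takes coprime generators to coprime generators. So we may
work with graphs. For a graph $G$, write $c(G)$, $e(G)$ and $r(G)$ for the
three invariants of its edge ideal. Then $c(G)$ is the least size of a vertex
cover, and $e(G)$ is the number of covers of that size, which we call
\emph{minimum covers}. A graph without edges has $c=r=0$ and $e=1$. On disjoint
unions $c$, $r$ and $\nu$ add, and $e$ multiplies.

Let $G|_W$ be the subgraph induced on $W$. Hochster's formula gives
$r(G|_W)\le r(G)$, and $\nu\le r\le n-c$ if $G$ has $n$ vertices. If $\rho$ is
the largest size of a matching, then $r\le\rho\le c$; see~\cite{Wo}.
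\end{discussion}

For a vertex $x$, let $G\setminus x$ be obtained by deleting $x$, and $G_x$ by
deleting $x$ and all its neighbours.

\begin{lemma}
\label{lem:rec}
Let $c=c(G)$. Then $e(G)=e'+e''$, where $e'=e(G\setminus x)$ if
$c(G\setminus x)=c-1$ and $e'=0$ otherwise, and where $e''=e(G_x)$ if
$c(G_x)=c-\deg x$ and $e''=0$ otherwise.
\end{lemma}

\begin{proof}
The minimum covers containing $x$ correspond to the covers of $G\setminus x$ of
size $c-1$. The others contain all neighbours of $x$, and correspond to the
covers of $G_x$ of size $c-\deg x$. Neither graph has a smaller cover.
\end{proof}

The function $t$ is non-decreasing in both arguments, and $t(c,0)=1$. From the
definition, $(w+1)\,t(c-w,s)\le t(c,s+1)$ for $0\le w\le c$.

\begin{lemma}
\label{lem:tb}
If $1\le s\le c$, then $t(c,s)\le b(c,s)$. The inequality is strict if $1<s<c$.
\end{lemma}

\begin{proof}
Both sides equal $2^s$ when $c=s$. For $c>s$,
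\[
\frac{t(c,s)}{t(c-1,s)}=1+\frac1{\lceil c/s\rceil}\le1+\frac sc
=\frac{b(c,s)}{b(c-1,s)},
\]
and this is strict for $c=s+1$ if $s>1$.
\end{proof}

\begin{example}
\label{ex:sharp}
Write $c=c_1+\cdots+c_s$, with positive parts that differ by at most one. The
complete graph on $c_i+1$ vertices has height $c_i$, multiplicity $c_i+1$ and
regularity $1$. So the disjoint union of these $s$ graphs has height $c$,
$\nu=r=s$ and $e=t(c,s)$. The half graph of height $a$ has $\nu=1$, and its
minimum covers are the $a+1$ sets $\{x_1,\dots,x_k,y_{k+1},\dots,y_a\}$. So the
disjoint union of half graphs of heights $c_1,\dots,c_s$ is a bipartite graph
with $\nu=s$ and $e=t(c,s)$.
\end{example}

\begin{thm}[Tur\'an, Zykov~\cite{Zy}]
\label{thm:zykov}
Among the graphs on a given vertex set with no clique of size $s+1$, the
complete $s$-partite graph whose parts differ in size by at most one has the
most cliques of each size. Up to isomorphism it is the only one with the most
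edges.
\end{thm}

\section{Proof of Theorem~\protect{\ref{thm:taylor}}}
\label{sec:taylor}

A graph is \emph{co-chordal} if its complement has no induced cycle of length
at least four. By Fr\"oberg's theorem, these are the graphs whose edge ideals
have linear resolutions. A vertex is \emph{simplicial} if its neighbours form a
clique. Dirac~\cite{Di} showed that a chordal graph that is not complete has
two non-adjacent simplicial vertices. Below, such a vertex plays the role of
the extreme box in Eckhoff's argument~\cite{Ec}.

\begin{propn}
\label{prop:chordal}
Let $G_1$ be a co-chordal subgraph of $G$ with the same vertex set $V$. Put
$c=c(G)$ and $w=c(G_1)$. Suppose that $e(G|_W)\le t(c(G|_W),s)$ for every
$W\subseteq V$ that is independent in $G_1$. Then
\[
e(G)\le(w+1)\,t(c-w,s)\le t(c,s+1).
\]
\end{propn}

\begin{proof}
We use induction on $w$. If $w=0$, take $W=V$. Let $w>0$, and fix an
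independent set $F$ of $G_1$ of the largest size. Since $F$ is a clique in the
complement of $G_1$, Dirac's theorem gives a simplicial vertex $x\notin F$ of
that complement. Then $c(G_1\setminus x)=w-1$. By induction, the term $e'$ of
Lemma~\ref{lem:rec} is at most $w\,t(c-w,s)$.

As $x$ is simplicial, its neighbours in $G_1$ form a vertex cover of $G_1$.
Hence $\deg_Gx\ge w$, and the vertex set of $G_x$ is independent in $G_1$.
Therefore $e''\le t(c-w,s)$.
\end{proof}

\begin{cor}
\label{cor:cochord}
If $G$ is a union of $s$ co-chordal subgraphs, then $e(G)\le t(c(G),s)$.
\end{cor}

\begin{proof}
This is clear for $s=0$. Let $G=G_1\cup\cdots\cup G_s$. Adding isolated vertices
keeps a graph co-chordal, so we may give each $G_i$ the full vertex set. If $W$
is independent in $G_1$, then $G|_W$ is a union of $s-1$ co-chordal graphs. Now
use induction and Proposition~\ref{prop:chordal}.
\end{proof}

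For weakly chordal graphs, and so for all chordal graphs, one can take
$s=r$~\cite{Wo}. Hence Conjecture~(R) holds for them. It also holds whenever
$r=1$.

\restate{thm:taylor}{\thmTaylor}

\begin{proof}
Let $G$ be the graph of $I$, with $n$ vertices and matching number $\rho$. We
claim that
\[
T_l=\min\{2l,\ l+\rho,\ n\}\qquad(1\le l\le c).
\]
A subgraph formed by $l$ edges has at most $\rho$ components, so it has at most
$l+\rho$ vertices; the other two upper bounds are clear. Conversely, start with
$\min\{l,\rho\}$ disjoint edges. Since $G$ has no isolated vertex, each further
edge can be chosen to contain a new vertex, until all vertices are used. As $G$
has at least $c$ edges, the claim follows.

Thus $s:=T_c-c=\min\{\rho,n-c\}$ lies between $r$ and $c$, and
$T_l\ge\min\{2l,l+s\}$. So $T_1\cdots T_c/c!\ge b(c,s)$, and
Lemma~\ref{lem:tb} gives the assertions about the second inequality.

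Suppose that $s=n-c$. The complement of $G$ has $c+s$ vertices and no clique of
size $s+1$, and $e(G)$ is the number of its cliques of size $s$.
Theorem~\ref{thm:zykov} gives $e(G)\le t(c,s)$.

Suppose that $s=\rho$, and take a matching $x_1y_1,\dots,x_sy_s$. Let $G_i$
consist of the edges that meet $\{x_i,y_i\}$. Its complement is a clique
together with two non-adjacent vertices, and so is chordal. Every edge of $G$
lies in some $G_i$, so Corollary~\ref{cor:cochord} applies.

Finally, the union of complete graphs in Example~\ref{ex:sharp} has
$n-c=s\le\rho$. So it has $T_c=c+s$ and attains the bound.
\end{proof}

\section{Bipartite Graphs and K\"onig Graphs}
\label{sec:konig}

The hypothesis of Theorem~\ref{thm:konig} says that the graph of $I$ has a
matching of size $c$. This holds for bipartite graphs by K\"onig's theorem, and
it also holds for Artinian ideals. In the bipartite case the bound can be
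deduced from the reduction to posets in~\cite[Sections~4 and~5]{Ku} together
with Dilworth's theorem. We give a different argument, which covers the general
case.

A family $\mathcal S$ of subsets of $[c]=\{1,\dots,c\}$ \emph{shatters} a set
$X$ if every subset of $X$ has the form $X\cap S$ with $S\in\mathcal S$. We use
Pajor's lemma~\cite{Pa}: $\mathcal S$ shatters at least $|\mathcal S|$ sets.

\restate{thm:konig}{\thmKonig}

\begin{proof}
We have $M_l=2l$ for $l\le\nu$, and $M_l>M_{l-1}$ for
$l\le c$~\cite[Lemma~2.1]{Ku}. Hence $M_1\cdots M_c/c!\ge b(c,\nu)$, and
Lemma~\ref{lem:tb} deals with the second inequality.

Let $x_1y_1,\dots,x_cy_c$ be a matching in the graph $G$ of $I$. A minimum cover
$C$ contains exactly one end of each of these edges, and no other vertex. It is
therefore determined by $\{i:x_i\in C\}$. Let $\mathcal S$ be the family of
these sets, and let $\Gamma$ be the graph on $[c]$ whose edges are the shattered
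pairs.

Let $ij$ be an edge of $\Gamma$, and let $u\in\{x_i,y_i\}$ and
$v\in\{x_j,y_j\}$. Some minimum cover omits both $u$ and $v$, so $uv$ is not an
edge of $G$. Thus a clique of $\Gamma$ gives an induced matching of $G$, and has
size at most $\nu$. Every shattered set is a clique. Counting the empty set as a
clique, we get from Pajor's lemma and Theorem~\ref{thm:zykov} that
\begin{equation}
\label{eq:pajor}
e(G)=|\mathcal S|\le\#\{\text{shattered sets}\}
\le\#\{\text{cliques of }\Gamma\}\le t(c,\nu).
\end{equation}

Now let $G$ be bipartite, with all the $x_i$ on one side, and suppose that
$e(G)=t(c,\nu)$. Then every clique is shattered, and $\Gamma$ is complete
$\nu$-partite, with parts that differ in size by at most one. A vertex outside
the matching would lie in no minimum cover, so its neighbours would lie in all
of them. This is impossible, because all singletons are shattered. Hence the
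matching is perfect, and $G$ is the disjoint union of $\nu$ graphs, one for each
part of $\Gamma$. Each of them has induced matching number $1$.

For $i\ne j$, write $i\to j$ if $x_iy_j$ is an edge. Any two indices in the same
part are then joined by an arrow. If $i\to j$, a minimum cover that omits $x_i$
also omits $x_j$. Suppose that there is a directed cycle. The members of
$\mathcal S$ then remain distinct after one index of the cycle is deleted, and
the argument for~\eqref{eq:pajor} gives $e(G)\le t(c-1,\nu)<t(c,\nu)$. So there
is no directed cycle, and the arrows order each part linearly. Each of the $\nu$
graphs is thus a half graph. The converse is Example~\ref{ex:sharp}.
\end{proof}

\section{Large Regularity and Regularity Two}
\label{sec:reg}

\restate{thm:large}{\thmLarge}

\begin{proof}
We prove the inequality for all graphs $G$, by induction on the number of
vertices. Suppose that some vertex has degree at least $3$. Regularity does not
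increase in induced subgraphs, so Lemma~\ref{lem:rec} gives
\[
e(G)\le(4/3)^r\big((3/2)^{c-1}+(3/2)^{c-3}\big)=\tfrac{26}{27}(4/3)^r(3/2)^c.
\]
Otherwise every component is a path or a cycle. Both sides of the inequality
are multiplicative, so we may assume that $G$ is connected and has an edge. The
possibilities are as follows.
\[
\begin{array}{l|c|c|c}
G& c& e& r\\ \hline
\text{path on $2k+1$ vertices}& k& 1& \ge1\\
\text{path on $2k$ vertices}& k& k+1& \ge1\\
\text{cycle of length $2k\ge4$}& k& 2& \ge1\\
\text{triangle}& 2& 3& 1\\
\text{cycle of length $2k+1\ge5$}& k+1& 2k+1& \ge2
\end{array}
\]
In the last row, $r\ge2$ because the independence complex of the $5$-cycle is a
circle, and longer cycles have $\nu\ge2$. The inequality holds in every row. It
is strict except for the triangle and the paths on two and four vertices. These
three graphs have $r=1$ and give equality.

If $r\le c\le2r$, then $t(c,r)=2^{2r-c}3^{c-r}=(4/3)^r(3/2)^c$.
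\end{proof}

We turn to Koszul algebras. If $A$ is not Cohen-Macaulay, then an Artinian
reduction of $A$ need not be Koszul. We work instead with a subalgebra of the
Koszul dual of $A$. The next proposition is in the spirit of the link between
regularity and the cohomological dimension of Coxeter groups found by
Constantinescu-Kahle-Varbaro~\cite{CKV}. We refer to~\cite{PP} for Koszul
duality.

Let $A=R/I$ be Koszul, with $I$ generated by quadrics and $\Bbbk$ infinite. Let
$L\subseteq A_1$ be spanned by a linear system of parameters
$\ell_1,\dots,\ell_d$, and put $B=A/(L)$. The Koszul dual of $A$ is
$U=T(A_1^*)/(Q)$, where $Q=A_2^*\subseteq A_1^*\otimes A_1^*$. Let
$U'\subseteq U$ be the subalgebra generated by $W:=B_1^*\subseteq A_1^*$. Note
that $\dim W=c$.

\begin{propn}
\label{prop:gldim}
Let $r=\reg A$. Then $B_i=0$ for $i>r$, and $\Bbbk$ has projective dimension at
most $r$ over $U'$.
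\end{propn}

\begin{proof}
The ring $A$ is finite over $S=\Bbbk[\ell_1,\dots,\ell_d]$. Regularity can be
read off from local cohomology, so $A$ has regularity $r$ over $S$ as well. Thus
\begin{equation}
\label{eq:tor}
\tor_j^S(A,\Bbbk)_{i+j}=0\qquad\text{for all $i>r$ and all $j$.}
\end{equation}
The case $j=0$ is the first assertion.

Since $A$ is commutative, $Q$ consists of symmetric tensors. These are spanned
by tensors $x\otimes x$ and $x\otimes y+y\otimes x$, which has two consequences.
First, the restriction $A_1^*\to L^*$, whose kernel is $W$, extends to a
homomorphism from $U$ onto the exterior algebra $\Lambda$ of $L^*$. Second, give
$T(A_1^*)$ the coproduct for which $A_1^*$ is primitive, with the usual sign
rule. Then $Q$ consists of primitive elements. So $U$ is a connected graded Hopf
algebra, and $U'$ is a Hopf subalgebra. By Milnor-Moore~\cite[Theorem~4.4]{MM},
$U$ is a free left $U'$-module.

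The Koszul resolution of the right $U$-module $\Bbbk$ has the term
$A_i^*\otimes U$ in homological degree $i$. Tensoring it over $U$ with $\Lambda$
gives a complex with the maps
\[
A_i^*\otimes\Lambda^j\longrightarrow A_{i-1}^*\otimes\Lambda^{j+1},\qquad
f\otimes\omega\longmapsto\sum_{k=1}^d\ell_kf\otimes(\ell_k^*\wedge\omega).
\]
This is the graded dual of the Koszul complex of $\ell_1,\dots,\ell_d$ on $A$.
Hence
\[
\tor_i^U(\Bbbk,\Lambda)\simeq\bigoplus_j\big(\tor_j^S(A,\Bbbk)_{i+j}\big)^*.
\]
By~\eqref{eq:tor}, $\Lambda$ has a graded free resolution over $U$ of length at
most $r$. This is also a free resolution over $U'$. But $W$ acts as zero on
$\Lambda$, so over $U'$ the module $\Lambda$ is a non-zero direct sum of shifted
copies of $\Bbbk$.
\end{proof}

\restate{thm:koszul}{\thmKoszul}

\begin{proof}
Extend $\Bbbk$ so that it is infinite, and keep the notation above. Put
$h=\dim B_2$. By Proposition~\ref{prop:gldim},
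\[
e(A)\le\dim_\Bbbk B=1+c+h,
\]
with equality if and only if $A$ is Cohen-Macaulay. It remains to show that
$4h\le c^2$.

By the same proposition, the minimal resolution of $\Bbbk$ over $U'$ has the
form
\[
0\to U'\otimes N\to U'\otimes W\to U'\to\Bbbk\to0.
\]
Here $N$ lives in degrees at least $2$, and $N_2=Q\cap(W\otimes W)=B_2^*$. So the
numbers $u_k=\dim U'_k$ satisfy
\[
u_k+hu_{k-2}\le cu_{k-1}\qquad(k\ge2).
\]
Suppose that $4h>c^2$. Since $u_0=1$ and $hu_{k-2}\le cu_{k-1}$, all the $u_k$
are positive. The ratios $q_k=u_k/u_{k-1}$ satisfy
\[
q_k\le c-h/q_{k-1}\le q_{k-1}-(2\sqrt h-c).
\]
So they are eventually negative, which is absurd.
\end{proof}

\section{Counting Independent Sets}
\label{sec:count}

Let $G$ be a graph with $n$ vertices and edge ideal $I\ne0$, and put $d=n-c$.
Let $f_k$ be the number of independent sets of size $k$, and put
$Z(u)=\sum_kf_ku^k$. The Hilbert series of $R/I$ is $Z(z/(1-z))$. For
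$0\le k\le d$, define
\[
g_k=n-(k+1)f_{k+1}/f_k.
\]
Then $g_0=0$ and $g_d=n$. The inequality of Moon-Moser~\cite{MoMo}, applied to
the complement of $G$, states that
$(k^2-1)f_{k+1}/f_k\ge k^2f_k/f_{k-1}-n$ for $2\le k\le d$. Equivalently,
\begin{equation}
\label{eq:MM}
\frac{g_1}1\ge\frac{g_2}2\ge\cdots\ge\frac{g_d}d.
\end{equation}

The next lemma is part of Kalai's description of the face numbers of Leray
complexes~\cite{Ka}. We include a proof.

\begin{lemma}
\label{lem:leray}
We have $e(G)\le f_r$, and $(k+1-r)f_{k+1}\le(d-k)f_k$ for $r\le k\le d$.
\end{lemma}

\begin{proof}
We may assume that $\Bbbk$ is infinite. Let $N$ be a finitely generated graded
module that vanishes in degrees less than $r$ and has regularity at most $r$.
Then $H^0_{\mathfrak m}(N)$ lives in degree $r$. The quotient of
$N/H^0_{\mathfrak m}(N)$ by a general linear form is again such a module. By
induction on the dimension, $N$ has Hilbert series $z^r\sum_ja_j(1-z)^{-j}$ with
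all $a_j\ge0$.

Apply this to $N=(R/I)_{\ge r}$, for which $j\le d$ and $a_d=e(G)$. Substituting
$z=u/(1+u)$ and taking polynomial parts, we find that $Z(u)$ differs from
$u^r\sum_{j=r}^da_j(1+u)^{j-r}$ by a polynomial of degree less than $r$. So
$f_k=\sum_{j=r}^da_j\binom{j-r}{k-r}$ for $k\ge r$, and both assertions follow.
\end{proof}

\restate{thm:dim}{\thmDim}

\begin{proof}
Put $\sigma=\sqrt\delta$ and $s=\min\{d,\lfloor r/(1-\sigma)\rfloor\}$, so that
$s\ge r$. If $s=d$, then $g_s=n$. Otherwise $s+1-r>\sigma(s+1)$, and
Lemma~\ref{lem:leray} gives $n-g_s\le d/\sigma=\sigma n$. In both cases
\[
\frac{g_s}s\ge\frac{(1-\sigma)^2n}r=\frac n{(1+\xi)r}.
\]
By~\eqref{eq:MM}, $g_k\ge kn/((1+\xi)r)$ for $0\le k<r$. Therefore
\[
e(G)\le f_r=\prod_{k=0}^{r-1}\frac{n-g_k}{k+1}
\le\left(\frac n{(1+\xi)r}\right)^r\prod_{j=1}^r\Big(1+\frac{\xi r}j\Big).
\]
The logarithm of the last product is at most
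\[
\int_0^r\log(1+\xi r/y)\,dy=r\log(1+\xi)+\xi r\log(1+1/\xi).
\]
Hence $e(G)\le(1+1/\xi)^{\xi r}(n/r)^r$. Finally, $n=c/(1-\delta)$ and
$(c/r)^r\le t(c,r)$.
\end{proof}

When $d$ is comparable to $c$, we play~\eqref{eq:MM} off against the
Boij-S\"oderberg decomposition. Let
\[
P(z)=\sum_{l,j}(-1)^l\beta_{l,j}(R/I)z^j=(1-z)^nZ\Big(\frac z{1-z}\Big),
\qquad \cM(\lambda)=\lambda\int_0^1z^{\lambda-1}P(z)\,dz,
\]
where $\lambda>0$. For real $a>0$, define $\cM_a(\lambda)$ in the same way, with
$P$ replaced by
\[
P_a(z)=\big((1-z)^a(1+az)\big)^{n/(a+1)}.
\]
(For integers, $P_a$ belongs to a union of complete graphs on $a+1$ vertices.)

\begin{lemma}
\label{lem:cross}
If $0<\lambda_1<\lambda_2$ and $\cM(\lambda_2)<\cM_a(\lambda_2)$, then
$\cM(\lambda_1)<\cM_a(\lambda_1)$.
\end{lemma}

\begin{proof}
Put $\kappa=a+1$ and $u=z/(1-z)$. Then
$\log(P/P_a)=\log Z(u)-\frac n\kappa\log(1+\kappa u)$. This vanishes at $u=0$,
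and its derivative has the sign of
\[
(1+\kappa u)Z'(u)-nZ(u)=\sum_{k=1}^df_k(\kappa k-g_k)u^k.
\]
By~\eqref{eq:MM}, these coefficients are first non-positive and then
non-negative. The same therefore holds for the values of this polynomial on
$u>0$. So there is $z_0\in[0,1]$ with $P\le P_a$ on $(0,z_0)$ and $P\ge P_a$ on
$(z_0,1)$. The hypothesis forces $z_0>0$, and
\[
\int_0^1z^{\lambda_1-1}(P-P_a)\,dz\le
z_0^{\lambda_1-\lambda_2}\int_0^1z^{\lambda_2-1}(P-P_a)\,dz<0.\qedhere
\]
\end{proof}

\begin{discussion}
\label{disc:BS}
Assume only that $r(G)\le r\le c$, and put $D_l=\min\{2l,l+r\}$. By~\cite{BS},
the Betti table of $R/I$ is a convex combination $\sum_{\mathbf j}w_{\mathbf
j}\pi(\mathbf j)$ of pure tables. Here $\mathbf j=(j_1<\cdots<j_s)$ has length
$s\ge c$. The table $\pi(\mathbf j)$ has the entry $1$ in position $(0,0)$, and
the entry $\prod_{k\ne l}j_k/|j_k-j_l|$ in position $(l,j_l)$. In the tables that
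occur, $j_1=2$ and $j_l\le M_l\le\min\{D_l,n\}$. We have
\[
e(G)=\sum_{\mathbf j\text{ of length }c}w_{\mathbf j}\frac{j_1\cdots j_c}{c!},
\qquad
\cM(\lambda)=\sum_{\mathbf j}w_{\mathbf j}\prod_l\frac{j_l}{j_l+\lambda},
\]
the second formula by partial fractions. With
$\cM^*(\lambda)=\prod_{l=1}^cD_l/(D_l+\lambda)$, it follows that
\begin{equation}
\label{eq:sandwich}
\frac{e(G)}{b(c,r)}\,\cM^*(\lambda)\le\cM(\lambda)\le\cM^*(\lambda).
\end{equation}

We also note that $b(c,r)=2^r\binom{c+r}r/\binom{2r}r$. By Stirling's formula,
\begin{equation}
\label{eq:stirling}
\lim_{N\to\infty}b(Nc,Nr)^{1/N}=\frac{(c+r)^{c+r}}{c^c(2r)^r}\le2\,b(c,r).
\end{equation}
For the inequality, use $\binom{c+r}r\ge(8r)^{-1/2}(c+r)^{c+r}c^{-c}r^{-r}$ and
$\binom{2r}r\le4^r(\pi r)^{-1/2}$.
\end{discussion}

\restate{thm:exp}{\thmExp}

\begin{proof}
Let $c(G)=c\ge2r$ and $r(G)\le r$, where $r\ge2$. It suffices to find constants
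$\eta_r<1$, depending only on $r$, and an absolute constant $\theta_0<1$, such
that
\begin{equation}
\label{eq:goal}
e(G)\le\eta_r\,b(c,r)\qquad\text{and}\qquad e(G)\le2\theta_0^r\,b(c,r).
\end{equation}
Indeed, the second bound then deals with all but finitely many $r$, and the
first with the rest.

\emph{Step 1: reduction to $n=2c$.} Delete the vertices that lie in every minimum
cover. This preserves $e$ and does not increase $c(G)$ or $r(G)$. If the height
is now at most $2r$, then $e(G)\le3^r=t(2r,r)$ by Theorem~\ref{thm:large}. We
have $3^r<b(2r,r)$ by Lemma~\ref{lem:tb}, and $3^r\le2(8/9)^rb(2r,r)$
by~\eqref{eq:stirling}. Since $b$ increases with $c$, this
gives~\eqref{eq:goal}. So we may assume that $c\ge2r$ and that no vertex lies in
every minimum cover.

A vertex in no minimum cover is then isolated, and we delete it. Now the largest
independent sets have empty intersection, and their union is the vertex set.
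Hajnal's lemma~\cite{Ha} says that the sizes of this intersection and this union
add up to at least $2(n-c)$. Hence $n\le2c$. After adding isolated vertices, we
have $n=2c$. Put $q=c/r\ge2$.

\emph{Step 2: the first bound.} By Discussion~\ref{disc:BS}, the number of edges
is at least
\[
\prod_{l=2}^c\frac{D_l}{D_l-2}=\frac{(c+r)(c+r-1)}{2(2r-1)}\ge\frac{(c+r)^2}{4r}.
\]
So the average degree $\gamma$ is at least $(q+1)^2/4q$. In particular,
$\gamma\ge q/4$ and $\gamma-1\ge q/16$. By Hochster's formula, $\beta_{2,3}$
counts each induced path on three vertices once and each triangle twice. Hence
\[
\beta_{2,3}\ge\frac23\sum_x\binom{\deg x}2\ge\frac{n\gamma(\gamma-1)}3
\ge\frac{cq^2}{96}.
\]
A table $\pi(\mathbf j)$ with $j_2=3$ has an entry at most
$2\prod_{j=4}^nj/(j-3)=2\binom n3\le8c^3/3$ in position $(2,3)$. So these tables
have total weight at least $1/(256r^2)$. Since $D_2=4$, those of length $c$
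satisfy $j_1\cdots j_c/c!\le\frac34b(c,r)$. We may therefore take
$\eta_r=1-1/(1024r^2)$.

\emph{Step 3: the second bound.} Apply~\eqref{eq:sandwich} and
Lemma~\ref{lem:cross} to the disjoint union of $N$ copies of $G$, with
$\lambda=yNr$, and let $N\to\infty$. Below, $y$ is small and all implied
constants are absolute. The quantity $(Nr)^{-1}\log\cM^*(\lambda)$ is a Riemann
sum, with limit
\begin{align*}
F^*(y)&=-\int_0^1\log\Big(1+\frac y{2v}\Big)dv
-\int_2^{q+1}\log\Big(1+\frac yv\Big)dv\\
&=\frac y2\log\frac{2y}{(q+1)^2}-\frac y2+O(y^2).
\end{align*}

Let $0<\varepsilon\le1/10$ and $a=\exp(\varepsilon)(q+1)^2/4q$, so that
$1<a<q$. The function $\varphi=(Nr)^{-1}\log P_a$ does not depend on $N$. It
satisfies $\varphi(0)=0$ and
\[
\varphi'(z)=-\frac{2qaz}{(1+az)(1-z)}.
\]
By Laplace's method, $(Nr)^{-1}\log\cM_a(\lambda)$ tends to
$F_a(y)=\max_z\big(y\log z+\varphi(z)\big)$.

Put $\zeta=z\sqrt{2qa}$. Then $z\le az\le\zeta$, and for small $\zeta$,
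\[
\varphi=-\frac{\zeta^2}2+C\zeta^3+O(\zeta^4),\qquad C=\frac{a-1}{3\sqrt{2qa}}.
\]
Here $1/60<C<1/3$, because $C$ increases with $a$, and so
\[
C\ge\frac{(q-1)^2}{6\sqrt2\,q(q+1)}\ge\frac1{36\sqrt2}.
\]
The maximum defining $F_a(y)$ is attained where $y=\zeta^2/((1+az)(1-z))$. The
right side increases with $z$, so this happens at $\zeta=\sqrt y+O(y)$.
Therefore
\[
F_a(y)=\frac y2\log\frac y{2qa}-\frac y2+Cy^{3/2}+O(y^2),
\]
and hence
\[
F_a(y)-F^*(y)=-\frac{\varepsilon y}2+Cy^{3/2}+O(y^2).
\]

Take $y_1=\varepsilon^2/4$ and $y_2=(60\varepsilon)^2$. The last difference is at
most $-\varepsilon^3/12+O(\varepsilon^4)$ at $y_1$, and at least
$1800\varepsilon^3-O(\varepsilon^4)$ at $y_2$. Fix an absolute $\varepsilon$ so
small that it is less than $-\varepsilon^3/20$ at $y_1$ and positive at $y_2$.
Put $\lambda_i=y_iNr$. For large $N$ we have
$\cM(\lambda_2)\le\cM^*(\lambda_2)<\cM_a(\lambda_2)$. So Lemma~\ref{lem:cross}
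and~\eqref{eq:sandwich} give
\[
\frac{e(G)^N}{b(Nc,Nr)}\le\frac{\cM(\lambda_1)}{\cM^*(\lambda_1)}
<\frac{\cM_a(\lambda_1)}{\cM^*(\lambda_1)}\le\exp(-\varepsilon^3Nr/20).
\]
Taking $N$th roots and using~\eqref{eq:stirling}, we obtain the second bound
in~\eqref{eq:goal}, with $\theta_0=\max\{8/9,\exp(-\varepsilon^3/20)\}$.
\end{proof}

\begin{thebibliography}{CKV19}

\bibitem[BK22]{BK} I.~B\'ar\'any and G.~Kalai, \emph{Helly-type problems},
Bull. Amer. Math. Soc. \textbf{59} (2022), 471--502.

\bibitem[BS12]{BS} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded
modules and the multiplicity conjecture in the non-Cohen-Macaulay case},
Algebra Number Theory \textbf{6} (2012), 437--454.

\bibitem[CKV19]{CKV} A.~Constantinescu, T.~Kahle and M.~Varbaro, \emph{Linear
syzygies, hyperbolic Coxeter groups and regularity}, Compos. Math. \textbf{155}
(2019), 1076--1097.

\bibitem[Dir61]{Di} G.~A. Dirac, \emph{On rigid circuit graphs}, Abh. Math. Sem.
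Univ. Hamburg \textbf{25} (1961), 71--76.

\bibitem[Eck88]{Ec} J.~Eckhoff, \emph{Intersection properties of boxes. I. An
upper-bound theorem}, Israel J. Math. \textbf{62} (1988), 283--301.

\bibitem[ES09]{ES} D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009), 859--888.

\bibitem[Haj65]{Ha} A.~Hajnal, \emph{A theorem on $k$-saturated graphs}, Canad.
J. Math. \textbf{17} (1965), 720--724.

\bibitem[HS98]{HS98} J.~Herzog and H.~Srinivasan, \emph{Bounds for
multiplicities}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2879--2902.

\bibitem[HS04]{HS04} J.~Herzog and H.~Srinivasan, \emph{Multiplicities of
monomial ideals}, J. Algebra \textbf{274} (2004), 230--244.

\bibitem[HT16]{HT} D.~T. Hoang and T.~N. Trung, \emph{Coverings, matchings and
the number of maximal independent sets of graphs}, arXiv:1610.06058.

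\bibitem[Kal02]{Ka} G.~Kalai, \emph{Algebraic shifting}, Adv. Stud. Pure Math.
\textbf{33} (2002), 121--163.

\bibitem[Kat06]{Kat} M.~Katzman, \emph{Characteristic-independence of Betti
numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006),
435--454.

\bibitem[Kum07]{Ku} M.~Kummini, \emph{Multiplicity bounds for quadratic monomial
ideals}, arXiv:0707.1311.

\bibitem[MiM65]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem[MoM62]{MoMo} J.~W. Moon and L.~Moser, \emph{On a problem of Tur\'an},
Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 283--286.

\bibitem[Paj85]{Pa} A.~Pajor, \emph{Sous-espaces $\ell_1^n$ des espaces de
Banach}, Hermann, Paris, 1985.

\bibitem[PP05]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras},
Univ. Lecture Ser., vol.~37, Amer. Math. Soc., 2005.

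\bibitem[Wei15]{We} T.~Weigel, \emph{Graded Lie algebras of type FP}, Israel J.
Math. \textbf{205} (2015), 185--209.

\bibitem[Woo14]{Wo} R.~Woodroofe, \emph{Matchings, coverings, and
Castelnuovo-Mumford regularity}, J. Commut. Algebra \textbf{6} (2014), 287--304.

\bibitem[Zyk49]{Zy} A.~A. Zykov, \emph{On some properties of linear complexes},
Mat. Sbornik N.S. \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
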